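\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\C}{\mathbb C}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{The range of the Killing operator on locally symmetric spaces of
arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

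\begin{abstract}
On a semi-Riemannian locally symmetric space, the Calabi operator gives second
order conditions that are necessary for a tensor to lie in the range of the
Killing operator. We study their sufficiency in arbitrary signature. They
suffice whenever a certain finite-dimensional space of tensors vanishes. We
prove the converse outside one specified class, and we compute this space for
all products. For metrics of index at most two we obtain a complete
classification. It corrects the known Lorentzian statement, because the
conditions turn out to be insufficient on every Cahen--Wallach space. In index
two it contains a family of indecomposable, non-semisimple spaces on which they
do suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected semi-Riemannian locally symmetric space with
curvature $R$. Costanza, Eastwood, Leistner and McMillan \cite{CELM1,CELM2}
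have studied the local range of the Killing operator
$\mathcal K:X_a\mapsto\nabla_{(a}X_{b)}$ by means of the \emph{Calabi operator}
\begin{equation}\label{calabi}
\begin{split}
(\mathcal Ch)_{abcd}={}&\nabla_{(a}\nabla_{c)}h_{bd}-\nabla_{(b}\nabla_{c)}h_{ad}
-\nabla_{(a}\nabla_{d)}h_{bc}+\nabla_{(b}\nabla_{d)}h_{ac}\\
&-R_{ab}{}^e{}_{[c}h_{d]e}-R_{cd}{}^e{}_{[a}h_{b]e}.
\end{split}
\end{equation}
This operator takes values in the bundle $\mathrm{Curv}$ of algebraic curvature
tensors, and $\mathcal C\circ\mathcal K$ takes values in the subbundle
$U=\{A\cdot R\mid A\in\so(TM)\}$. Writing $\mathcal L$ for $\mathcal C$ modulo
$U$ gives a complex
\begin{equation}\label{complex}
\Lambda^1\xrightarrow{\ \mathcal K\ }S^2\Lambda^1
\xrightarrow{\ \mathcal L\ }\mathrm{Curv}/U.
\end{equation}
We call $M$ \emph{exact} if \eqref{complex} is locally exact. Spaces of
constant curvature are exact by Calabi's theorem \cite{Calabi}. If one admits
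third order conditions, the range of $\mathcal K$ is known on all locally
symmetric spaces, by work of Gasqui and Goldschmidt \cite{GG}.

It is proved in \cite{CELM1} that a Riemannian $M$ is exact unless it has both
a flat factor and a Hermitian factor. The main theorem of \cite{CELM2} asserts
that a Lorentzian $M$ is exact unless it has a Hermitian factor together with a
flat or Cahen--Wallach factor. Its authors name two obstacles to going beyond
this signature: the lack of explicit models to replace the Cahen--Wallach
spaces, and general products, starting with a product of two such spaces.

This article treats arbitrary signature. Along the way we find that the
Lorentzian statement has to be changed: \emph{no Cahen--Wallach space is
exact}. Example~\ref{CW} shows this by a short direct calculation, and
Remark~\ref{gap} locates the gap in \cite{CELM2}.

To state our results, let $\g=\h\oplus V$ be the transvection algebra, where
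$V=T_pM$ and $\h$ is the holonomy algebra. Let $\sigma$ be its involution, and
denote the $\pm1$-eigenspaces of $\sigma$ by subscripts. We call $M$
semisimple or solvable if $\g$ is. The largest semisimple ideal of $\g$ splits
off orthogonally, so that locally
\[M=M_s\times M_0,\]
where $M_s$ is semisimple and the transvection algebra of $M_0$ has no simple
ideals. Flat and Cahen--Wallach factors belong to $M_0$. The \emph{index} of a
metric is the maximal dimension of a totally null subspace. Parallel tensors are
always understood locally.

We call a space \emph{exceptional} if $\g=\fs\oplus\fd\oplus\fs^*$ is the
double extension of an abelian metric Lie algebra $\fd$ by a three-dimensional
simple Lie algebra $\fs$, with $\sigma$-stable summands, such that
\begin{itemize}
\item $\fd_-$ is definite;
\item $\fd\otimes\C$ is a sum of $\sigma$-stable irreducible $\fs$-modules of
dimensions $3$ and $5$, whose $(-1)$-eigenspaces have dimensions $1$ and $2$
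respectively;
\item dimension $5$ occurs at least once.
\end{itemize}
An example of signature $(2,4)$ has $\fs=\so(3)$, with $\fd$ the trace-free
symmetric $3\times3$ matrices and $\sigma$ induced by conjugation with
$\mathrm{diag}(1,1,-1)$.

\begin{theorem}\label{A}
Suppose that $M_0$ has index at most two, or that $M_0$ is solvable with
abelian holonomy. Let $M_s$ have any signature. Then $M$ is exact if and only if
one of the following holds:
\begin{enumerate}
\item $M_0$ is a point;
\item $M_0$ is flat and $M_s$ has no non-zero parallel $2$-form;
\item $M_0$ is exceptional.
\end{enumerate}
\end{theorem}

This covers every locally symmetric space of signature $(2,n)$. It also covers
all products of semisimple, flat and Cahen--Wallach spaces, with any number of
factors. In index one it reads as follows.

\begin{corollary}\label{Lor}
A Lorentzian locally symmetric space fails to be exact if and only if it has a
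Cahen--Wallach factor, or it has a flat factor together with a factor that is
Hermitian or is a non-flat Lorentzian surface.
\end{corollary}

In higher index one cannot expect a list of all symmetric spaces \cite{KO}, and
we replace the list by a problem in linear algebra. At the point $p$, define
\begin{equation}\label{defW}
W=\Big\{T\in V^*\otimes U\ \Big|\ \cyc T_x(y,z)=0\Big\},
\end{equation}
where the sum is cyclic in $x,y,z$. Thus $T$ is tangent to the orthogonal orbit
of $R$ and satisfies the second Bianchi identity. Next, a $\sigma$-stable Levi
subalgebra for $M_0$ complexifies to a sum of complexified transvection algebras
of irreducible compact Riemannian symmetric spaces. We call these spaces the
\emph{Levi factors} of $M_0$. If $M_0$ is solvable, there are none.

\begin{theorem}\label{B}
Let $M$ be a locally symmetric space of any signature.
\begin{enumerate}
\item If $M_s$ has a non-zero parallel $2$-form and $M_0$ has a non-zero
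parallel vector field, then $M$ is not exact. Otherwise, $M$ is exact if and
only if $M_0$ is exact.
\item If $W=0$, then $M$ is exact.
\item Suppose that no Levi factor of $M_0$ is a sphere $S^n$, $n\ge2$, or that
$M_0$ has index at most two. Then $M$ is exact if and only if $W=0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{kunneth} computes $W$ for an arbitrary product in terms of the
factors. One case is left open: we do not know whether exactness forces $W=0$
when $M_0$ has index at least three and a spherical Levi factor. There we have
only parts (1) and (2) of Theorem~\ref{B} and the differential criterion of
Proposition~\ref{obstruction}.

The obstructions that we find are linearisations of curvature homogeneous
metrics that are not locally symmetric. For the non-linear problem, rigidity of
irreducible Riemannian models is due to Tricerri and Vanhecke \cite{TV}.
Non-symmetric metrics modelled on Cahen--Wallach spaces go back to Cahen, Leroy,
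Parker, Tricerri and Vanhecke \cite{CLPTV}, and such metrics suggested
Example~\ref{CW}. The Killing connection is due to Kostant \cite{Kostant}, and
its use for the present problem to \cite{CELM1,CELM2}. We rely on an algebraic
lemma from \cite{CELM1} and on Galaev's computation of weak curvature tensors
\cite{Galaev}. The indecomposable non-semisimple spaces of index two were
classified by Kath and Olbrich \cite{KO}. We borrow their method of isotropic
ideals, but we do not need their list.

Section~\ref{s2} identifies the obstruction to exactness.
Sections~\ref{s3} and~\ref{s4} deal with solvable spaces and with products, and
Section~\ref{s5} with Levi factors. Section~\ref{s6} treats index two and ends
with the proofs of the results above.

\section{The obstruction to exactness of the Killing connection}\label{s2}

We use the conventions $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and
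\[(A\cdot R)(x,y)=[A,R(x,y)]-R(Ax,y)-R(x,Ay),\qquad
(a\wedge b)v=\ip av b-\ip bv a.\]
For $u\in\mathrm{Curv}$ we write $u(x,y,z,w)=\ip{u(x,y)w}{z}$. In $\g$ we have
$[x,y]=-R(x,y)$. The metric on $V$ extends to a non-degenerate invariant form on
$\g$, with $R(x,y,z,w)=\ip{[x,y]}{[z,w]}$. Set
\[\fk=\{A\in\so(V)\mid A\cdot R=0\}\supseteq\h,\qquad N=\{v\in V\mid\h v=0\}.\]
An $\h$-invariant space of tensors at $p$ determines a parallel subbundle near
$p$, which we denote by the same letter. In particular, sections of $W$ are
$U$-valued $1$-forms. We call such a form \emph{closed} if $d^\nabla T=0$.

\begin{proposition}\label{obstruction}
$M$ is exact if and only if every closed local section of $W$ vanishes. In
particular, $M$ is exact if $W=0$, and $M$ is not exact if $W$ contains a
non-zero $\h$-invariant element.
\end{proposition}

\begin{proof}
The Killing connection on $E=TM\oplus\so(TM)$ is
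\[D_x(v,A)=(\nabla_xv-Ax,\ \nabla_xA-R(x,v)).\]
Its curvature is $\kappa(v,A)=(0,-A\cdot R)$. The kernel $E_0=TM\oplus\fk$ of
$\kappa$ is parallel and flat. The map $(v,A)\mapsto A\cdot R$ identifies
$E/E_0$ with $U$, carrying the Levi-Civita connection.

By the first theorem of \cite{CELM2}, whose proof is a diagram chase, $M$ is
exact if and only if each $E$-valued $1$-form $\phi$ with $d^D\phi$ in the range
of $\kappa$ is locally of the form $D\eta$. After subtracting a suitable
$D\eta$, it is enough to consider $\phi$ with $d^D\phi=0$. If such a $\phi$
equals $D\eta$, then $\kappa\eta=0$, so $\phi$ has values in $E_0$. The converse
is the Poincar\'e lemma for the flat bundle $E_0$. So exactness means that every
closed $\phi$ has values in $E_0$.

Let $\phi$ be any $E$-valued $1$-form and $T$ its image in
$\Lambda^1\otimes U$. Then $d^Dd^D\phi=\kappa\wedge\phi$ vanishes precisely when
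$T$ is a section of $W$. Hence, if $\phi$ is closed, $T$ is a closed section of
$W$. Conversely, lift a closed section $T$ of $W$ to a form $\phi$. Then
$d^D\phi$ is $E_0$-valued and closed, so locally it equals $d^D\phi_0$ with
$\phi_0$ an $E_0$-valued form. Thus $\phi-\phi_0$ is a closed lift of $T$.

Finally, an invariant element of $W$ extends to a parallel section, which is
closed.
\end{proof}

For $u=A\cdot R$ we have $u(x,y)\equiv[A,R(x,y)]$ modulo $\h$. Therefore
\begin{equation}\label{cocycle}
u(x,y)\cdot R=[x,y]\cdot u\qquad\text{for all }u\in U.
\end{equation}
Apply this to $u=T_z$ and sum cyclically. Since
$(H\cdot T)_z=H\cdot T_z-T_{Hz}$ for $H\in\h$, the two Bianchi identities give
\begin{equation}\label{Z}
\cyc\big([x,y]\cdot T\big)_z=0\qquad\text{for all }T\in W.
\end{equation}

Our basic source of elements of $W$ is the next lemma. It generalises, in
algebraic form, the counterexample on products of Hermitian and flat spaces in
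\cite{CELM1,CELM2}. For $Y\in\mathrm{End}(V)$, put
$R_Y(x,y)=R(Yx,y)+R(x,Yy)$. If $Y$ is skew and commutes with $\h$, then $R_Y=0$
by the pair symmetry of $R$.

\begin{lemma}\label{TY}
If $\xi\in N$ and $R_Y\in U$, then
$T^{Y,\xi}_x=(\xi\wedge Yx)\cdot R-\ip\xi x R_Y$ defines an element of $W$.
\end{lemma}

\begin{proof}
Since $R(\xi,\cdot)=0$, we have
\[((\xi\wedge Yx)\cdot R)(y,z)=-\xi\wedge R(y,z)Yx-\ip\xi yR(Yx,z)
-\ip\xi zR(y,Yx).\]
The first Bianchi identities for $R_Y$ and $R$ give $\cyc R(y,z)Yx=0$. The
remaining two terms sum cyclically to $\cyc\ip\xi xR_Y(y,z)$.
\end{proof}

\section{The Killing connection for solvable spaces}\label{s3}

The following example uses nothing from Section~\ref{s2}.

\begin{example}\label{CW}
Let $Q\ne0$ be a constant symmetric matrix and let $f$ be a function of $x^+$.
Put $\xi=dx^+$ and
\[g=2\,dx^-dx^++Q_{ij}x^ix^j\,\xi^2+\delta_{ij}dx^idx^j,\qquad
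h=f\,Q_{ij}x^ix^j\,\xi^2.\]
The form $\xi$ is parallel, and
\[R_{abcd}=-(Q_{ac}\xi_b\xi_d-Q_{bc}\xi_a\xi_d-Q_{ad}\xi_b\xi_c
+Q_{bd}\xi_a\xi_c).\]
The Hessian of $fQ_{ij}x^ix^j$ equals $2fQ$ up to terms containing $\xi$, and
these terms cancel in \eqref{calabi}. The curvature terms in \eqref{calabi}
vanish because $R$ annihilates $\xi$. Hence $\mathcal Ch=-2fR$. A boost $A$ that
scales $\xi$ satisfies $A\cdot R=2R$, so $R\in U$ and $\mathcal Lh=0$.

On the other hand, $g+th$ is a plane wave with curvature $(1+tf)R$, and the
covariant derivative of this curvature is $tf'\,\xi\otimes R$. Suppose that
$h=\mathcal KX$, so that $2h$ is the Lie derivative of $g$ along $X$. By
naturality, $2f'\,\xi\otimes R$ is then the Lie derivative of $\nabla R=0$. So
for $f=x^+$, the tensor $h$ lies in the kernel of $\mathcal L$ but is not in the
range of $\mathcal K$ on any open set.
\end{example}

\begin{remark}\label{gap}
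In \cite{CELM2}, exactness of Cahen--Wallach spaces is deduced from the first
lemma of Section~3 of that article. The lemma concerns a filtration $E_r$ by
parallel subbundles, and a map induced by $d^D$ from closed forms with values in
$E_r/E_{r-1}$ to $2$-forms with values in $E_{r-1}/E_{r-2}$. This map is not
well defined. Changing a lift by an $E_{r-1}$-valued form $\beta$ changes the
result by $d^D\beta$, which need not have values in $E_{r-2}$. We use neither
this lemma nor its consequences.
\end{remark}

If $\g$ is solvable, then $\h\subseteq[\g,\g]$ acts nilpotently on all tensors.
By Engel's theorem and Proposition~\ref{obstruction}, $M$ is then exact if and
only if $W=0$.

\begin{proposition}\label{abelian}
A non-flat solvable space with abelian holonomy has $W\neq0$.
\end{proposition}

\begin{proof}
By Engel's theorem, $N\ne0$. Suppose that $W=0$, and write $\xi(a)=\ip\xi a$
and $J(a,b)=R(a,b,a,b)$. Lemma~\ref{TY} applies to every $Y\in\h$, with $R_Y=0$.
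It gives $(\xi\wedge v)\cdot R=0$ for all $\xi\in N$ and all
$v\in\h V=N^\perp$. Evaluating on $(a,b,a,b)$, we obtain
\begin{equation}\label{jac}
\xi(a)R(v,b,a,b)+\xi(b)R(a,v,a,b)=0.
\end{equation}
We claim that $R\in U$.

Suppose that $\dim N\ge2$. Using two independent vectors $\xi$ in \eqref{jac},
we find $R(v,b,a,b)=0$ for generic $a,b$, and hence for all $a,b$. Thus
$v\in N$, and $N^\perp$ is totally null. Some $A\in\so(V)$ is therefore the
identity on $N^\perp$. As $R\in\bigotimes^4N^\perp$, we get $A\cdot R=4R$.

Suppose that $N=\mathbb R\xi$. Then $\xi$ is null, because the non-zero
submodule $N^\perp$ contains an invariant vector. By \eqref{jac}, $J$ is
unchanged under $(a,b)\mapsto(a+\xi(a)v,\,b+\xi(b)v)$ for $v\in\xi^\perp$.
Choosing a null vector $t$ with $\xi(t)=1$, we conclude that
$J(a,b)=J(t,\xi(a)b-\xi(b)a)$. The boost $A$ with $A\xi=\xi$, $At=-t$ and $A=0$
on $\{\xi,t\}^\perp$ now satisfies $A\cdot R=2R$. This proves the claim.

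Lemma~\ref{TY} therefore applies to $Y=\mathrm{Id}$ and $0\ne\xi\in N$. The
resulting $T\in W$ has $T_a(a,b,a,b)=-4\xi(a)J(a,b)$, which does not vanish
identically. This is a contradiction.
\end{proof}

\begin{lemma}\label{solv2}
A solvable space of index at most two has abelian holonomy.
\end{lemma}

\begin{proof}
Let $\fj$ be maximal among the $\sigma$-stable totally null ideals of $\g$. Then
$\mathfrak n=[\g,\g]$ acts trivially on $\mathfrak a=\fj^\perp/\fj$. Otherwise,
the $\mathfrak n$-invariant vectors in $\mathfrak n\mathfrak a$ would form a
non-zero $\sigma$-stable totally null submodule, contrary to maximality.

We have $\dim(\g/\fj^\perp)_-=\dim\fj_-\le2$. Since $\h=[V,V]$, the subspace
$\h\cap\fj^\perp$ has codimension at most one in $\h$. The $3$-form
$\ip{[H,H']}{H''}$ on $\h$ vanishes when $H',H''\in\fj^\perp$, because then
$[H,H']\in\fj$. Hence it vanishes identically, and $\h$ is abelian.
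\end{proof}

\section{Products of locally symmetric spaces}\label{s4}

Define
\[P=\{Y\in\mathrm{End}(V)\mid R_Y\in U\}\big/\mathrm{Hom}(V,N).\]
The spaces $N$, $P$ and $W$ are compatible with complexification. They do not
change if the metric is multiplied by a non-zero constant. The following theorem
and its proof are valid over both $\mathbb R$ and $\C$.

\begin{theorem}\label{kunneth}
For any product $M_1\times M_2$ of locally symmetric spaces,
\[W\cong W_1\oplus W_2\oplus(P_1\otimes N_2)\oplus(P_2\otimes N_1).\]
The last two summands are embedded by $Y\otimes\xi\mapsto T^{Y,\xi}$.
\end{theorem}

\begin{proof}
Regard $T\in W$ as a covariant $5$-tensor, and write $T=T^0+\dots+T^5$ according
to the number of arguments from $V_2$. Vectors in $V_2$ will carry bars. The
Bianchi identity holds for each $T^k$ separately, so $T^0\in W_1$ and
$T^5\in W_2$.

For $x\in V_1$, write $T_x=X_x\cdot R$ with $X$ linear. No element of $U$ has a
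component with two arguments from each factor. So the Bianchi identity for
$(x,\bar y,\bar z)$, evaluated on $(w,\bar v)$, reduces to
\[0=T_x(\bar y,\bar z,w,\bar v)=-R(\bar y,\bar z,X_xw,\bar v).\]
Thus $T^3=0$. Moreover, the $V_1\wedge V_2$ component of $X_x$ has the form
$\sum_j\xi_j\wedge Y_jx$, where the $\xi_j$ form a basis of $N_2$ and
$Y_j\in\mathrm{End}(V_1)$.

The Bianchi identity for $(x,y,\bar z)$, evaluated on $V_1\times V_1$, now gives
$T^1_{\bar z}=-\sum_j\ip{\xi_j}{\bar z}R_{Y_j}$. Hence $R_{Y_j}\in U_1$ for each
$j$, and $T^1=\sum_jT^{Y_j,\xi_j}$. This sum vanishes precisely when every $Y_j$
has image in $N_1$. Conversely, every such sum lies in $W$ by Lemma~\ref{TY}.
Exchanging the two factors deals with $T^2$ and $T^4$.
\end{proof}

\begin{lemma}\label{compact}
An irreducible Riemannian symmetric space of compact type has $W=0$. If it has
no non-zero parallel $2$-form, then also $P=0$.
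\end{lemma}

\begin{proof}
Write $T\in W$ as $T_x=X_x\cdot R$ with $X_x\in\fk^\perp\subseteq\so(V)$. Since
$[\h,\fk^\perp]\subseteq\fk^\perp$, equation \eqref{Z} gives
$\cyc[R(x,y),X_z]=0$. The lemma for the irreducible case in \cite[\S3]{CELM1}
states that any $X\in V^*\otimes\fk^\perp$ satisfying the trace of this equation
is zero. Thus $W=0$.

Now assume that there is no parallel $2$-form, and let $R_Y=A\cdot R$ with
$A\in\fk^\perp$. Then $[A,\h]\subseteq\h\cap\fk^\perp=0$, so $A=0$ and $R_Y=0$.
By pair symmetry, $HY+Y^*H=0$ for all $H\in\h$.

Let $H_i$ be an orthonormal basis of $\h$, so that $\sum H_i^2=-c$ for some
$c>0$. Then $cY=\sum H_iY^*H_i$. The skew part $Y'$ of $Y$ therefore satisfies
$\sum[H_i,[H_i,Y']]=0$. So $Y'$ is $\h$-invariant, and hence zero. Thus $Y$
anticommutes with $\h$, and commutes with $[\h,\h]$. But $\h=[\h,\h]$, since a
central element would be a parallel $2$-form. Hence $\h Y=0$ and $Y=0$.
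\end{proof}

\begin{proposition}\label{reduce}
If $M_s$ has a non-zero parallel $2$-form and $M_0$ has a non-zero parallel
vector field, then $M$ is not exact. Otherwise $W=W(M_0)$, and $M$ is exact if
and only if $M_0$ is exact.
\end{proposition}

\begin{proof}
In the first case, call the two parallel tensors $Y$ and $\xi$. Then $T^{Y,\xi}$
is invariant, and it is non-zero by Theorem~\ref{kunneth}.

In general, the complexified algebra of $M_s$ is an orthogonal sum of minimal
$\sigma$-stable ideals. Up to a complex scaling of the metric, each of them is
the complexification of a space as in Lemma~\ref{compact}, and has $N=0$. In the
second case, splitting off these ideals one at a time with
Theorem~\ref{kunneth} gives $W=W(M_0)$.

A section $T$ of this bundle has $T_x=0$ for $x$ tangent to $M_s$. If $T$ is
closed, then $\nabla_xT=0$ for such $x$. So the closed sections are precisely
the pull-backs of closed sections on $M_0$, and Proposition~\ref{obstruction}
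applies.
\end{proof}

\section{Reduction to a Levi factor}\label{s5}

In this section $M=M_0$, and all vector spaces are complexified. Let $\fr$ be
the radical of $\g$. Write a $\sigma$-stable Levi subalgebra as the sum of its
minimal $\sigma$-stable ideals $\fs^j$. Then $\fs^j_+=[\fs^j_-,\fs^j_-]$. The
ideal $\fr_+$ of $\h$ lies in $\fr\cap[\g,\g]$, so it acts nilpotently on
tensors. It therefore annihilates each irreducible $\h$-submodule of $W$.

\begin{lemma}\label{descend}
Let $F\subseteq W$ be a non-trivial irreducible $\h$-submodule. Then there is an
index $j$ such that the ideal $\fri=\fr\oplus\bigoplus_{k\ne j}\fs^k$ satisfies
\begin{equation}\label{basic}
\fri_+\cdot T=0\quad\text{and}\quad T_a=0\qquad
\text{for all }T\in F,\ a\in\fri_-.
\end{equation}
\end{lemma}

\begin{proof}
Choose $j$ with $\fs^j_+F\neq0$, so that $\fs^j_+F=F$. Let $x,y\in\fs^j_-$ and
$a\in\fri_-$. Then $[x,a]$ and $[y,a]$ lie in $\fr_+$, so \eqref{Z} gives
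$([x,y]\cdot T)_a=0$. Hence every element of $F$ vanishes on $\fri_-$. If also
$\fs^k_+F\ne0$ for some $k\neq j$, the same argument would show that $F$
vanishes on $\fs^j_-$, and so $F=0$.
\end{proof}

Write $\fs=\fs^j$ and $L=\fs_-$. Let $G$ and $S$ be the simply connected complex
groups of $\g$ and $\fs$, and let $x(s)$ denote the derivative of a function $s$
along the left-invariant field $x$. Suppose that $F\subseteq W$ is any submodule
satisfying \eqref{basic}, and that $s:(S,1)\to F$ is a non-zero holomorphic germ
with
\begin{equation}\label{closed}
H(s)=-H\cdot s\quad(H\in\fs_+),\qquad x(s)_y=y(s)_x\quad(x,y\in L).
\end{equation}
By \eqref{basic}, the pull-back of $s$ under $G\to S$ satisfies these equations
for all $H\in\h$ and $x,y\in V$. Its restriction to the real local group is
non-zero, and represents a closed section of the complexification of $W$. Taking
real and imaginary parts, we see that $M$ is not exact.

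\begin{lemma}\label{herm}
Suppose that $L=L^+\oplus L^-$, where $L^\pm$ are abelian and $\fs_+$-invariant.
Let $F\ne0$ satisfy \eqref{basic}. If all elements of $F$ vanish on $L^-$, or
all vanish on $L^+$, then $M$ is not exact.
\end{lemma}

\begin{proof}
By symmetry, assume that $F$ vanishes on $L^-$. Fix $0\ne T\in F$, and define
$s$ near the identity by
\[s(\exp x\cdot k\cdot\exp y)=k^{-1}\cdot T,\qquad
x\in L^+,\ k\in\exp\fs_+,\ y\in L^-.\]
Then $s$ is equivariant and $y(s)=0$ for $y\in L^-$. It remains to show that
$c=x(s)_z-z(s)_x$ vanishes for $x,z\in L^+$. It vanishes on
$\exp L^+\exp\fs_+$, since $x(s)$ and $z(s)$ do. For $y\in L^-$, equation
\eqref{Z} gives
\[y(c)=([x,y]\cdot s)_z-([z,y]\cdot s)_x=0.\]
Hence $c=0$, and \eqref{closed} holds.
\end{proof}

We shall need the following theorem of Galaev \cite[Table~1 and \S4]{Galaev}.
Suppose that $(\fs,\fs_+)$ comes from an irreducible compact Riemannian
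symmetric space other than $S^n$, $\C P^n$ and $\mathbb HP^n$, and let $\beta$
be the Killing form of $\fs$. Then every linear map $\Pi:L\to\fs_+$ with
$\cyc\beta([\Pi(z),x],y)=0$ has the form $\Pi(z)=[v,z]$ for some $v\in L$.
Dually, a bilinear form $\Theta$ on $\fs_+\times L$ with
$\cyc\Theta([x,y],z)=0$ has the form $\Theta(H,z)=\psi(Hz)$ for some
$\psi\in L^*$.

\begin{lemma}\label{tri}
Suppose that the Levi factor is neither $S^n$ nor $\C P^n$. Let $F_1,F_2$ be
irreducible $\fs_+$-modules, and let $\tau\ne0$ be an invariant trilinear form
on $F_1\times L\times F_2$ with $\cyc\tau([x,y]f_1,z,f_2)=0$. Then $F_1$ or
$F_2$ is trivial.
\end{lemma}

\begin{proof}
By invariance and the Jacobi identity, the hypothesis is symmetric in $F_1$ and
$F_2$. Fix $f_1,f_2$ and put $\Theta(H,z)=\tau(Hf_1,z,f_2)$. We first find an
ideal $\h_1\subseteq\fs_+$ on which $\Theta(H,z)=\psi(Hz)$.

Except for $\mathbb HP^m$, Galaev's theorem allows $\h_1=\fs_+$. For
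$\mathbb HP^m$ with $m\ge2$, we have $L=\C^{2m}\otimes\C^2$ and
$\fs_+=S^2\C^{2m}\oplus S^2\C^2$. With suitably scaled symplectic forms
$\omega$ and $\epsilon$, the bracket is
\[[ep,e'p']=\epsilon(p,p')\,ee'+\omega(e,e')\,pp'.\]
The hypothesis for $(ep,e'p,e''p)$ reads
$\cyc\omega(e,e')\Theta(p^2,e''p)=0$. Since $2m\ge4$, it gives
$\Theta(p^2,ep)=0$. The elements $p^2\otimes ep$ span the kernel of the action
map $S^2\C^2\otimes L\to L$. So we may take $\h_1=S^2\C^2$.

In either case, let $H_i,H^i$ be $\beta$-dual bases of $\h_1$. The Casimir
element of $\h_1$ acts by scalars $c_1$, $c$, $c_2$ on $F_1$, $L$, $F_2$, with
$c\neq0$. By invariance,
\[c\,\psi(z)=\sum_i\tau(H_if_1,H^iz,f_2)=\tfrac12(c_2-c_1-c)\,\tau(f_1,z,f_2).\]
So there is a constant $t$ with $\tau(Hf_1,z,f_2)=t\,\tau(f_1,Hz,f_2)$ for all
$f_1,f_2$ and all $H\in\h_1$. Applying this to commutators and using
$[\h_1,\h_1]L=L$, we get $t=-t^2$. If $t=0$, then $\h_1F_1=0$. If $t=-1$, then
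$\h_1F_2=0$. This completes the proof except for $\mathbb HP^m$.

For $\mathbb HP^m$ we may assume that $\h_1F_1=0$. The hypothesis for
$(ep,e'p',e''p)$ then says that $\tau((ee')f_1,e''p,f_2)$ is symmetric in
$e,e',e''$. Let $e_{\pm1},\dots,e_{\pm m}$ be a symplectic basis, and let $f_1$
be a highest weight vector, so that $(e_1e_i)f_1=0$ for $i\ne-1$. If $F_1$ is
non-trivial, then $(e_1e_{-1})f_1$ is a non-zero multiple of $f_1$. The symmetry
gives $\tau(f_1,e_ip,\cdot)=0$ for $i\neq-1$. Invariance now yields
\[\tau((e_{-1}e_{\pm2})f_1,e_{\mp2}p,f_2)=\pm c'\,\tau(f_1,e_{-1}p,f_2),
\qquad c'\neq0.\]
The two left hand sides are equal by the symmetry. Hence
$\tau(f_1,\cdot,\cdot)=0$, which contradicts the irreducibility of $F_1$.
\end{proof}

\begin{proposition}\label{levi}
If no Levi factor of $M=M_0$ is a sphere and $W\ne0$, then $M$ is not exact.
\end{proposition}

\begin{proof}
Choose an irreducible submodule $F\subseteq W$. If $F$ is trivial, apply
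Proposition~\ref{obstruction}. Otherwise, Lemma~\ref{descend} gives
$F\subseteq L^*\otimes U$.

Suppose first that the corresponding Levi factor is not $\C P^n$. As $\fs_+$ is
reductive in $\fs$, it acts completely reducibly on $U$. By \eqref{Z} and
Lemma~\ref{tri}, the values of elements of $F$ have components only in trivial
summands of $U$. Thus $F=L'\otimes u$, where $u\in U$ and $L'$ is an irreducible
summand of $L^*$. Here $\dim L'\ge3$. The Bianchi identity says that
$\alpha\wedge u=0$ for all $\alpha\in L'$, so the $2$-form $u$ vanishes. This is
a contradiction.

The Levi factor is therefore $\C P^n$ with $n\geq2$. In $\mathfrak{sl}(n+1)$,
let the matrix units $x_i=E_{i0}$ and $y_i=E_{0i}$ span $L^+$ and $L^-$. Let
$T\in F$ be a highest weight vector. Thus $E_{ij}\cdot T=0$ for $1\le i<j$, and
$[x_i,y_i]\cdot T=\lambda_iT$ with $\lambda_i-\lambda_{i+1}$ a non-negative
integer. For $k\ne i$, equation \eqref{Z} gives
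\[\lambda_iT_{x_k}=(E_{ki}\cdot T)_{x_i},\qquad
\lambda_iT_{y_k}=(E_{ik}\cdot T)_{y_i}.\]
Suppose that $T|_{L^+}\ne0$. If $T_{x_k}\ne0$ for some $k<n$, then $i=n$ gives
$\lambda_n=0$. If not, then $i=1$ and $k=n$ give $\lambda_1T_{x_n}=-T_{x_n}$, so
$\lambda_1=-1$. In the same way, $T|_{L^-}\ne0$ implies $\lambda_1=0$ or
$\lambda_n=1$.

If both restrictions were non-zero, then all $\lambda_i$ would vanish and $F$
would be trivial. So one restriction vanishes, for $T$ and hence for all of $F$.
Lemma~\ref{herm} completes the proof.
\end{proof}

\section{Exactness of the Killing connection in index two}\label{s6}

Let $M=M_0$ be non-solvable and of index at most two. Let $\fr$ be the radical,
$\fs$ a $\sigma$-stable Levi subalgebra, and $L=\fs_-$.

\subsection{The transvection algebra}
The ideal $\fr^\perp\cong\fs^*$ centralises $\fr$ and is a sum of minimal
ideals. These are abelian, because $\g$ has no simple ideals. So
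$\fr^\perp\subseteq\fr$, and $(\fr^\perp)_-\cong L^*$ is totally null. It
follows that $\dim L=2$ and $\dim\fs=3$. With $\fd=\fr\cap\fs^\perp$, we have
\[\g=\fs\oplus\fd\oplus\fs^*,\qquad V=L\oplus\fd_-\oplus L^*,\]
and $\fd_-$ is definite.

The algebra $\fr_+$ acts on $\fr_-/L^*\cong\fd_-$ by nilpotent skew maps, and
hence trivially. So the kernel of the $\fs$-invariant $3$-form
$\ip{[\cdot,\cdot]}{\cdot}$ on $\fr$ contains $\fr_-$. It then also contains
$\fr_+=[L,\fr_-]+[\fr_-,\fr_-]$. Hence $[\fr,\fr]\subseteq\fs^*$ and
$\fd_+=[L,\fd_-]$. In other words, $\g$ is a double extension of an abelian
algebra.

Now complexify. Choose a basis $e_\pm$ of $L$ such that $\rho=[e_+,e_-]$
satisfies $[\rho,e_\pm]=\pm e_\pm$. \emph{Weights} are eigenvalues of $\rho$.
Let $\zeta_\pm\in L^*$ have weight $\pm1$, with $\ip{\zeta_\pm}{e_\mp}=1$. The
element $\omega=\zeta_+\wedge\zeta_-$ spans $(\fs^*)_+\subseteq\h$.

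The Ricci tensor is a non-zero multiple of the Killing form of $\g$ restricted
to $V$. So it has kernel $\fr_-$. Any endomorphism preserving it, in particular
any element of $\fk$, acts on $V/\fr_-$ as a multiple of $\rho$.

Give $L,\fd_-,L^*$ the \emph{degrees} $1,0,-1$. Then $R$ is non-zero only on
arguments of total degree $2$ or $4$. To a linear map $B:L\to\fd_-$ we associate
\begin{itemize}
\item the element $\hat B\in L^*\wedge\fd_-$ that restricts to $B$ on $L$;
\item the vector $\partial B=e_+B(e_-)-e_-B(e_+)\in\fd_+$;
\item the curvature tensor $u_B$, supported in degree $3$, with
$u_B(b,z,e_+,e_-)=\ip b{Bz}$ for $b\in\fd_-$ and $z\in L$.
\end{itemize}
An element $H\in\fd_+$ acts on $V$ as $\hat B$, where $Bz=-zH$. Expanding
$R(x,y,z,w)=\ip{[x,y]}{[z,w]}$ gives
\begin{equation}\label{delta}
\hat B\cdot R=u_{\delta B},\qquad\text{where}\quad
(\delta B)z=\rho Bz-B[\rho,z]-z\,\partial B.
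\end{equation}
Moreover, $(H\cdot u_B)(e_+,e_-,e_+,e_-)=-2\ip H{\partial B}$. Counting degrees,
we see that $\fr_+\cdot u_B=0$ whenever $\partial B=0$.

Decompose $\fd$ into $\sigma$-stable irreducible \emph{constituents}. A
constituent of spin $l$ has weights $-l,\dots,l$, and its weight vectors lie
alternately in $\fd_+$ and $\fd_-$. On vectors of weight $\mp1$, the operator
$e_\mp e_\pm$ acts as $\frac12l(l+1)$.

\begin{proposition}\label{nonexc}
If $M$ is not exceptional, then $M$ is not exact.
\end{proposition}

\begin{proof}
Suppose that $B_x:L\to\fd_-$ depends linearly on $x\in L$, with $u_{B_x}\in U$,
$\partial B_x=0$ and $B_xz=B_zx$. Put $T_x=u_{B_x}$ for $x\in L$, and $T_a=0$
for $a\in\fr_-$. The Bianchi identity for $T$ reduces to $B_xz=B_zx$. So
$T\in W$, and $T$ satisfies \eqref{basic} with $\fri=\fr$. We distinguish three
cases.

\emph{Case 1: some constituent has an extreme weight vector $v$ in $\fd_-$.} By
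symmetry, assume that $e_+v=0$. The map $B=\ip{\zeta_+}\cdot v$ has
$\partial B=0$ and $\delta B=(l+1)B$, so $u_B\in U$. Thus
$T=\zeta_+\otimes u_B$ lies in $W$, and Lemma~\ref{herm} applies to $F=\C T$.

Outside Case~1, each constituent has integer spin $l\ge1$, and its
$(-1)$-eigenspace has weights $1-l,3-l,\dots,l-1$.

\emph{Case 2: some constituent has $l\ge3$.} Choose weight vectors $v_j$ in its
$(-1)$-eigenspace with $e_+v_{j-1}=e_-v_{j+1}$. For $|j|\le l-2$ and
$j\equiv l\pmod2$, define $B_j(e_\pm)=v_{j\pm1}$ and $u_j=u_{B_j}$. Then
$\partial B_j=0$ and $\delta B_j=jB_j$. When $l$ is even, we also have
$\delta(\ip{\zeta_+}\cdot v_{-1})=-\frac12l(l+1)B_0$. So every $u_j$ lies in
$U$. For $|j|\le l-3$ and $j\equiv l-1\pmod 2$, the formula
$T^j_{e_\pm}=u_{j\pm1}$ therefore defines an element $T^j\in W$ of weight $j$.

If $l$ is odd, then $T^0$ is invariant. If $l$ is even, take
$\varphi(k)=\ell(\mathrm{Ad}_k\rho)$ on $S$, where $0\ne\ell\in\fs^*$. We have
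$\rho(\varphi)=0$ and $e_\pm(e_\pm(\varphi))=0$. Hence
\[s=e_-(\varphi)\,T^1+e_+(\varphi)\,T^{-1}\]
is a non-zero solution of \eqref{closed}.

\emph{Case 3: all constituents, if any, have $l=1$.} Now $\fd_-$ has weight $0$,
and $\fd_+$ acts as all of $L^*\wedge\fd_-$. Put $C=\zeta_+\wedge e_+$ and
$u=C\cdot R$. Then $u\ne0$, since $C$ does not preserve $\Ric$. Also
$\fr_+\cdot u=0$, since $[C,\fr_+]\subseteq\fr_+$.

The tensor $u$ is supported on arguments of total degree $2$ or $4$ and total
weight $-2$. Up to symmetry, these are $(e_-,a,e_-,b)$ with $a,b\in\fd_-$, and
$(e_+,e_-,e_-,\zeta_-)$. Hence $u(x,y)=0$ for $x,y\in\zeta_+^\perp$. This means
that $\zeta_+\otimes u\in W$, and Lemma~\ref{herm} applies again.

If none of these cases occurs, then $M$ is exceptional.
\end{proof}

\subsection{The exceptional spaces}

\begin{proposition}\label{exc}
An exceptional space has $N=0$ and $W=0$.
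\end{proposition}

\begin{proof}
Write $\fd_-^j$ for the weight spaces of $\fd_-$, so that $j\in\{0,\pm1\}$. The
action of $\fd_+$ on $V$ shows that
\begin{equation}\label{inh}
L^*\wedge\fd_-^0\subseteq\h\qquad\text{and}\qquad
\zeta_\pm\wedge\fd_-^{\pm1}\subseteq\h.
\end{equation}
It follows that $N=0$, and that $L$ generates $V$ as an $\h$-module. From
\eqref{delta} with $l=2$ we obtain
\begin{equation}\label{three}
((\zeta_+\wedge v)\cdot R)(b,e_-,e_+,e_-)=-3\ip bv
\qquad\text{for }v\in\fd_-^{-1},\ b\in\fd_-.
\end{equation}
If $W\ne0$, it contains a non-zero $T$ of some weight $k$ with
$\fr_+\cdot T=0$. We show that this is impossible, making free use of the
symmetry $+\leftrightarrow-$.

\emph{Suppose that $k\ne0$.} By Lemma~\ref{descend}, $T$ vanishes on $\fr_-$.
Each tensor $u=T_{e_\pm}$ is therefore annihilated by $\fr_+$, and the Bianchi
identity gives $u(\fr_-,\fr_-)=0$.

Assume that such a $u$ has weight $j>0$. By \eqref{cocycle}, $u=C\cdot R$ with
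$C=u(e_+,e_-)/j$. By pair symmetry, $C\in L^*\wedge V$. Since $C$ has weight
$j$, \eqref{inh} shows that $C\equiv c\,\zeta_+\wedge e_+$ modulo $\h$ for some
$c\in\C$. Choose $0\ne v\in\fd_-^{-1}$. As $\zeta_-\wedge v\in\fr_+$ annihilates
$u$, the element
\[[c\,\zeta_+\wedge e_+,\ \zeta_-\wedge v]=-c\,\zeta_+\wedge v\]
lies in $\fk$. By \eqref{three}, $c=0$, and so $u=0$. The same holds for $j<0$.

We may thus assume that $T=\zeta_+\otimes u$, with $u$ invariant under $\h$. The
Bianchi identity and pair symmetry show that $u$ has values in
$\zeta_+\wedge V$. By \eqref{cocycle} it has values in $\fk$. All weights of
$\zeta_+\wedge V$ are non-negative, so $u$ lies in the symmetric square of the
weight zero part of $\fk\cap(\zeta_+\wedge V)$. An element of this part has the
form $\zeta_+\wedge(ce_-+v+c'\zeta_-)$ with $v\in\fd_-^{-1}$. It preserves
$\Ric$, so $c=0$, and then $v=0$ by \eqref{three}. Hence $u$ is a multiple of
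$\omega\otimes\omega$, and its Ricci contraction vanishes.

Write $u=C\cdot R$. Then $C$ preserves $\Ric$. After subtracting multiples of
$\rho$ and $\omega$, we may assume that $CL\subseteq\fd_-$. But then
$u(e_+,e_-,e_+,e_-)=0$, because $R$ vanishes in degree $3$. Thus $u=0$.

\emph{Suppose that $k=0$.} Now $T$ is invariant, so $T_{Hx}=H\cdot T_x$ for
$H\in\h$. Let $w_1,w_2,\dots$ be an orthonormal basis of $\fd_-^0$. Since
$T_{e_-}$ has weight $-1$, we can use \eqref{inh} to write $T_{e_-}=X\cdot R$
with
\[X=w\wedge e_-+\sum_iw_i\wedge v_i,\qquad w\in\fd_-^0,\quad v_i\in\fd_-^{-1}.\]
The element $H=\zeta_-\wedge w_i$ annihilates $e_-$. Hence
$[H,X]=-\ip{w_i}w\,\zeta_-\wedge e_--\zeta_-\wedge v_i$ lies in $\fk$. As it
preserves $\Ric$, we get $w=0$.

Next, $H=\zeta_+\wedge w_i$ sends $e_-$ to $w_i$. So
$T_{w_i}=[H,X]\cdot R=-(\zeta_+\wedge v_i)\cdot R$. For $b\in\fd_-^1$, the
element $H=\zeta_+\wedge b$ sends $e_-$ to $b$, and
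$[H,X]\in L^*\wedge\fd_-^0\subseteq\h$. So $T_b=0$. Finally,
\[T_{e_-}(w_i,b,e_+,e_-)=-R(v_i,b,e_+,e_-)=-\ip{\rho v_i}b=\ip{v_i}b.\]
By \eqref{three}, the Bianchi identity for $(e_-,w_i,b)$, evaluated on
$(e_+,e_-)$, becomes
\[0=\ip{v_i}b+3\ip{v_i}b.\]
Therefore all $v_i$ vanish, and $T_{e_-}=0$. By symmetry $T_{e_+}=0$. Since $L$
generates $V$, we conclude that $T=0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{A}]
If $M_0$ is solvable, it has abelian holonomy, either by hypothesis or by
Lemma~\ref{solv2}. By Proposition~\ref{abelian} and the paragraph before it,
$M_0$ is then exact if and only if it is flat. If $M_0$ is not solvable,
Propositions~\ref{nonexc} and~\ref{exc} show that it is exact if and only if it
is exceptional. An exceptional space has no non-zero parallel vector field,
whereas a flat space of positive dimension has one. The theorem now follows from
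Proposition~\ref{reduce}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Lor}]
By \cite{CW}, each indecomposable factor is flat, or irreducible Riemannian, or
Lorentzian of non-zero constant curvature, or a Cahen--Wallach space. Thus $M_0$
is non-flat precisely when there is a Cahen--Wallach factor. It is never
exceptional, since exceptional spaces have index two. Among the semisimple
factors, the ones with a non-zero parallel $2$-form are the Hermitian spaces and
the Lorentzian surfaces. Now apply Theorem~\ref{A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Parts (1) and (2) are contained in Propositions~\ref{reduce}
and~\ref{obstruction}. For part (3), let $M$ be exact. By
Proposition~\ref{reduce}, $M_0$ is exact and $W=W(M_0)$. If $M_0$ has no
spherical Levi factor, then $W=0$ by Proposition~\ref{levi}. Otherwise $M_0$ is
non-solvable and of index at most two. It is then exceptional by
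Proposition~\ref{nonexc}, and $W=0$ by Proposition~\ref{exc}.
\end{proof}

\end{document}
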